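\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\E}{\mathbb{E}}
\let\P\relax\DeclareMathOperator{\P}{\mathbb{P}}
\def\e{\mathrm{e}}
\def\u{\mathbf{u}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Backsteps and the metric distortion\\ of the percolated hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each edge of the $L$-hypercube $\{0,1\}^L$ independently with
probability $p$, and try to map the original hypercube into what remains
while changing distances as little as possible. Angel and Benjamini showed
that, for $p=L^{-\alpha}$, the smallest possible distortion is bounded when
$\alpha<1/2$ and is at least some power of $L$ when $\alpha>1/2$. We
determine this distortion up to absolute constants, for every $p$. With high
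probability it is of order
\[
\min\Big\{L,\ \frac1{Lp^2}+\frac{\ln L}{\ln(2+Lp^2\ln L)}\Big\}.
\]
In particular, it is of order $\ln L/\ln\ln L$ at the critical point
$\alpha=1/2$ and of order $L^{2\alpha-1}$ for $1/2<\alpha\le1$. This is the
length of the detour needed to join two neighbouring sites, and we estimate
it with the count of paths with backsteps that Berestycki, Brunet and Shi used
for accessibility percolation. We also show that maps with a smaller Lipschitz
constant collapse: for $1/2<\alpha<1$, each of them sends $2^{L-o(L)}$ sites
to a single site.
\end{abstract}

\section{Introduction}
\subsection{Definition of the model}

We study how much of the geometry of a hypercube survives when most of its
edges are removed.
\begin{enumerate}
\item The sites are the elements of $\{0,1\}^L$ and $d$ is the Hamming
distance. Two sites at distance~1 are joined by an edge, whose
\emph{direction} is the position of the bit in which they differ.
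\item Each edge is \emph{open} with probability $p=p(L)$, independently of the
others. We write $d_p(x,y)$ for the length of the shortest open path from $x$
to $y$, and $d_p(x,y)=\infty$ if there is none. Clearly $d_p\ge d$.
\item A map $f:\{0,1\}^L\to\{0,1\}^L$ is \emph{$\Delta$-Lipschitz} if
$d_p(f(x),f(y))\le\Delta$ for all neighbours $x,y$. The map may depend on the
set of open edges.
\item Following \cite{AB}, for a map with values in a single open cluster we
put
\[
D_+(f)=1\vee\max_{x\ne y}\frac{d_p(f(x),f(y))}{d(x,y)},\qquad
D_-(f)=\min_{x\ne y}\frac{1\vee d_p(f(x),f(y))}{d(x,y)}.
\]
The \emph{distortion} of the percolated hypercube is
$D=\min_f D_+(f)/D_-(f)$.
\end{enumerate}
The maximum with 1 in $D_-$ lets a map identify nearby sites. This is needed,
because for small $p$ many sites are isolated. A constant map shows that
$D\le L$. The problem is to find how $D$ depends on $L$ and $p$.

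\subsection{Notations}
\begin{itemize}
\item Sites are added modulo 2, and $\u_i$ is the site whose only non-zero bit
is the $i$-th.
\item $\mu=Lp^2$, and $c=10^{-5}$ is a fixed constant.
\item A \emph{fibre} of $f$ is a set of the form $f^{-1}(y)$.
\item An event holds \emph{with high probability} if its probability tends
to 1 as $L\to\infty$. We always assume that $L$ is large, and all estimates are
uniform in $p$.
\item $A\asymp B$ means that $A/B$ lies between two positive absolute
constants.
\end{itemize}
We use the edge-isoperimetric inequality \cite{Harper} in the following form:
\begin{equation}\label{harper}
\text{a set of $n$ sites of a hypercube spans at most $\tfrac12n\log_2n$ edges.}
\end{equation}

\subsection{Results of previous works}

For $p=\lambda/L$ with $\lambda>1$ fixed, there is a giant open cluster
\cite{AKS}, and its diameter was recently shown to be of order $L$
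\cite{ADLZ}. This says little about the finer geometry of the cluster. At the
other end, for constant $p$, H\aa stad, Leighton and Newman \cite{HLN} showed
that a faulty hypercube can simulate an intact one using paths of bounded
length.

Angel and Benjamini \cite{AB} found a phase transition between these two
regimes. For $p=L^{-\alpha}$, they proved that with high probability
\begin{equation}\label{known}
D\le C(\alpha)\quad\text{if }\alpha<\tfrac12,\qquad\qquad
D\ge L^{\beta(\alpha)}\quad\text{if }\alpha>\tfrac12,
\end{equation}
for some $C(\alpha)<\infty$ and $\beta(\alpha)>0$. Their lower bound rests on
the scarcity of short open cycles. The complexity of local routing has a
transition at the same point \cite{ABOW}. The result \eqref{known} leaves open
the critical case $\alpha=1/2$, the true exponent for $\alpha>1/2$, and the
crossover between the two phases. To our knowledge, these have not been
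determined since.

Our starting point comes from another model. In their study of increasing paths
in a random fitness landscape, Berestycki, Brunet and Shi \cite{BBS} allowed
\emph{backsteps}, which undo an earlier flip. They bounded the number of
self-avoiding paths from above by the number of all paths. The exponential
generating function of the latter factorizes over the directions: for two sites
at distance $H$ it is
\begin{equation}\label{egf}
\sinh(t)^H\cosh(t)^{L-H}.
\end{equation}
They then matched this bound with an explicit family of self-avoiding paths.
Their conjecture that the first moment gives the accessibility threshold was
confirmed in \cite{Mar,Li}. The function \eqref{egf} also appears in the work of
Fill and Pemantle on first-passage percolation \cite{FP}.

\subsection{Our results}

We use \eqref{egf} for paths that are much longer than $H$, so that almost half
of their steps are backsteps. Two neighbours can be joined by flipping $k$ other
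bits, then the bit in which they differ, and then the same $k$ bits again in any
order. The expected number of open detours of this kind is roughly
$p(k\mu/\e)^k$. This suggests defining
\begin{equation}\label{kstar}
k^*=\min\big\{k\in\mathbb N,\ k\ge1:\ (k\mu)^k\ge L\big\},\qquad m^*=\min(L,k^*),
\end{equation}
with $k^*=\infty$ if $p=0$. We check in Section~\ref{remarks} that
\begin{equation}\label{explicit}
k^*\asymp\frac1{Lp^2}+\frac{\ln L}{\ln(2+Lp^2\ln L)}.
\end{equation}
The first result is that $k^*$ is the right scale for one pair of sites.

\begin{theorem}\label{thm1}
Let $x$ and $x'$ be neighbours.
\begin{itemize}
\item With high probability, $d_p(x,x')>c\,m^*$.
\item For every $\epsilon>0$ there is $K$ such that, if $p\ge8K/L$ and $L$ is
large, then $\P\big(d_p(x,x')\le5Kk^*\big)\ge1-\epsilon$.
\end{itemize}
\end{theorem}

A map has to deal with all pairs of neighbours at once. On the other hand, it is
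free to send them to exceptional places, where open cycles are much shorter than
usual. We show that neither effect changes the scale.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that, for any $p=p(L)$, the following
hold with high probability.
\begin{itemize}
\item[(a)] If $p\ge C/L$, there is a $Ck^*$-Lipschitz map $f$ such that
$d(v,f(v))\le2$ for every site $v$.
\item[(b)] For every integer $1\le\Delta\le c\,m^*$, every $\Delta$-Lipschitz map
has a fibre with more than $\exp(L^{0.9}/4)$ sites. If moreover
$p\le(L\ln L)^{-1/2}$, it has a fibre whose size is at least
\begin{equation}\label{collapse}
\frac{2^L}{4L^2}\Big(\frac{\Delta}{\e L}\Big)^{\Delta}.
\end{equation}
\end{itemize}
\end{theorem}

For $p=L^{-\alpha}$ with $1/2<\alpha<1$, the quantity \eqref{collapse} is
$2^{L-o(L)}$. Thus, when the Lipschitz constant is lowered by a constant factor,
one passes from maps that are almost the identity to maps that are constant on a
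huge set. Our main result follows.

\begin{theorem}\label{thm3}
There is an absolute constant $C'$ such that, for any $p=p(L)\in[0,1]$, with high
probability
\[
c\,m^*\le D\le C'm^*.
\]
In particular, for $p=L^{-\alpha}$ with $\alpha$ fixed, with high probability
\[
D\asymp
\begin{cases}
1/(1-2\alpha)&\text{if }0\le\alpha<1/2,\\
\ln L/\ln\ln L&\text{if }\alpha=1/2,\\
L^{2\alpha-1}&\text{if }1/2<\alpha\le1,\\
L&\text{if }\alpha\ge1.
\end{cases}
\]
\end{theorem}

The distortion therefore stays bounded if and only if $p\ge L^{-1/2+\delta}$ for
some fixed $\delta>0$ and all large $L$. The theorem also describes the
crossover. For $p=L^{-1/2}(\ln L)^{b}$ with $b$ fixed, $D$ is of order
$\ln L/\ln\ln L$ if $b>-1/2$, and of order $(\ln L)^{-2b}$ if $b\le-1/2$. We do
not determine the multiplicative constants.

For the lower bound, we glue together short open cycles that share an edge. The
count \eqref{egf} shows that the resulting blocks are small, even at
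$\alpha=1/2$. A Lipschitz map sends each square of the hypercube to a short
closed path. It therefore lifts to a tree, and a tree can be cut in half at a
single node. Several of the tools are classical. The second moment over
orderings of a set of directions goes back to \cite{FP}. Independent trials in
disjoint subcubes are used, for instance, in \cite{ADLZ}. Small separators as an
obstruction to Lipschitz maps are the subject of \cite{BST}.

We prove Theorem~\ref{thm1} in Section~\ref{sec2}, the two parts of
Theorem~\ref{thm2} in Sections~\ref{sec3} and~\ref{sec4}, and
Theorem~\ref{thm3} in Section~\ref{sec5}.

\section{Proof for two neighbouring sites}\label{sec2}

\subsection{Some remarks about $k^*$}\label{remarks}

Let $p>0$. The definition forces $k^*\mu>1$. Moreover $(k\mu)^k\ge L$ as soon as
$k\mu\ge\e$ and $k\ge\ln L$. Hence
\begin{equation}\label{kbounds}
\frac1\mu<k^*\le\max\Big(\frac\e\mu,\ln L\Big)+1.
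\end{equation}
Throughout the paper we distinguish two cases.
\begin{itemize}
\item In the \emph{sparse case} $\mu\le1/\ln L$, we have $k^*\le4/\mu$.
\item In the \emph{dense case} $\mu>1/\ln L$, we have $k^*\le3\ln L$.
\end{itemize}

To prove \eqref{explicit}, put $z=\mu\ln L$ and $k_0=\ln L/\ln(2+z)$. In the
sparse case $k_0\le2/\mu$, and both sides of \eqref{explicit} are of order
$1/\mu$. In the dense case $z>1$. If $k<k_0$, then $k\mu<2+z$ and
$(k\mu)^k<L$. If $k\ge4k_0$, then $k\mu\ge4z/\ln(2+z)\ge(2+z)^{1/4}$ and
$(k\mu)^k\ge L$. Thus $k_0\le k^*\le4k_0+1$. Since $k_0\ge1/2$ and
$1/\mu<k^*$, this gives \eqref{explicit}.

\subsection{Counting of paths}

As in \cite{BBS}, we write a path as the word of its successive directions. Let
$W_j(H)$ be the number of paths of length $j$, self-avoiding or not, between two
given sites at distance $H$. They correspond to the words in which $H$ given
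letters occur an odd number of times and the other $L-H$ letters an even number
of times. Exponential generating functions multiply when words on disjoint
alphabets are shuffled, so
\[
\sum_{j\ge0}W_j(H)\frac{t^j}{j!}=\sinh(t)^H\cosh(t)^{L-H}
\le t^H\e^{Lt^2/2}\qquad(t>0).
\]
Here we used $\sinh t\le t\cosh t$ and $\cosh t\le\e^{t^2/2}$. Let $H\ge1$,
$h=\min(H,2)$ and $H\le j\le L$. We keep one term of the sum and take
$t=\sqrt{j/L}\le1$. With $j!\le j^j$ and $j^h\le\e^j$, this gives
\begin{equation}\label{walks}
W_j(H)\le j^j\Big(\frac Lj\Big)^{(j-h)/2}\e^{j/2}
\le\e^{3j/2}(jL)^{(j-h)/2}.
\end{equation}

\subsection{Upper bound on the number of detours}

From now on,
\[
\ell=4\lfloor c\,m^*\rfloor .
\]
Give a path of length $j$ the \emph{weight} $(\e^2p)^j$. The factor $\e^2$ will be
useful in Section~\ref{sec4}. For $x\ne y$, let $w(x,y)$ be the total weight of
the self-avoiding paths of length at most $\ell$ from $x$ to $y$.

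\begin{lemma}\label{lemw}
Assume that $\ell>0$. Then
\[
w(x,y)\le Ap\quad\text{if }d(x,y)=1,\qquad
w(x,y)\le Ap^2\quad\text{if }d(x,y)\ge2,
\]
where $A=2\e^7$ in the sparse case and $A=L^{0.01}$ in the dense case. In the
dense case one also has $\mu\le L^{0.01}$.
\end{lemma}

Let $H=d(x,y)$ and $h=\min(H,2)$. By \eqref{walks}, for $H\le j\le\ell$,
\[
W_j(H)(\e^2p)^j\le\e^{7j/2}p^h(j\mu)^{(j-h)/2}
\le\e^7p^h(\e^7\ell\mu)^{(j-h)/2}.
\]
Therefore
\begin{equation}\label{wsum}
w(x,y)\le\e^7p^h\sum_{i=0}^{\ell}(\e^7\ell\mu)^{i/2}.
\end{equation}
In the sparse case, $\e^7\ell\mu\le16\e^7c\le1/4$ and the sum is at most~2.

In the dense case, $\ell>0$ implies $k^*\ge1/c$. By minimality of $k^*$,
\[
(k^*-1)\mu<L^{1/(k^*-1)}\le L^{2/k^*}.
\]
This gives $\mu\le L^{2c}$. Since $\e^7\ell\le4\e^7ck^*\le k^*-1$, it also gives
$\e^7\ell\mu\le L^{2/k^*}$. The sum in \eqref{wsum} is then at most
$(\ell+1)L^{\ell/k^*}\le(\ell+1)L^{4c}$, and $\ell\le\ln L$. This proves
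Lemma~\ref{lemw}.

The first half of Theorem~\ref{thm1} follows. If $\ell=0$ there is nothing to
prove. Otherwise $p\le L^{-0.49}$ in both cases, and
$\P(d_p(x,x')\le\ell)\le w(x,x')\le Ap\to0$.

\subsection{Lower bound on the probability of a detour}

We prove the second half of Theorem~\ref{thm1} in a slightly stronger form.

\begin{lemma}\label{lemdetour}
For every $\epsilon>0$ there is an integer $K$ such that the following holds for
$L$ large and $p\ge8K/L$. If $x$ and $x'$ are neighbours in a subcube of dimension
at least $L/2$, then with probability at least $1-\epsilon$ they are joined inside
this subcube by an open path of length at most $5Kk^*$.
\end{lemma}

We show that for $p\le L^{-1/4}$ there is, with the required probability, such a
path of length $2Kk^*+1$. This is enough. Indeed $k^*\le2$ when $p=L^{-1/4}$, so
for larger $p$ monotonicity provides a path of length at most $4K+1$.

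Put $k=Kk^*$. By \eqref{kbounds},
\begin{equation}\label{kp}
kp\le\frac{K\e}{Lp}+Kp(\ln L+1)\le\frac\e8+o(1)\le\frac12 .
\end{equation}
The subcube has $N\ge L/3$ directions other than that of the edge $xx'$, and
$k\le1/(2p)\le N$. Choose a set $S$ of $k$ of these directions and two orderings
$\sigma,\tau$ of $S$. Consider the path made of the following three parts:
\begin{itemize}
\item a first arm, which leaves $x$ and flips the bits of $S$ in the order
$\sigma$;
\item a second arm, which leaves $x'$ and flips them in the order $\tau$;
\item the middle edge, which joins the ends of the two arms.
\end{itemize}
The arms lie in opposite halves of the subcube, so this is a self-avoiding path of
length $2k+1$. Let $Z$ be the number of open paths of this kind.

Fix one of them, $\gamma=(S,\sigma,\tau)$, and let $\gamma'=(S',\sigma',\tau')$ be
uniformly random. We view paths as sets of edges. By symmetry,
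\begin{equation}\label{second}
\frac{\E(Z^2)}{\E(Z)^2}=\E\big(p^{-|\gamma\cap\gamma'|}\big)
\le\sum_{F\subset\gamma}p^{-|F|}\,\P(F\subset\gamma').
\end{equation}
The empty set contributes 1. For a general $F$, let $i$ be the position of its
last edge on the first arm, counted from $x$, with $i=0$ if there is no such edge.
Define $j$ in the same way for the second arm.

If $F\subset\gamma'$, then $S'$ contains the first $i$ letters of $\sigma$ and the
first $j$ letters of $\tau$. This has probability at most
$(k/N)^{\max(i,j)}\le(3k/L)^{\max(i,j)}$. Condition on such an $S'$. The orderings
$\sigma'$ and $\tau'$ are then uniform and independent.

Suppose that $F$ has $a$ edges on the first arm. For $\gamma'$ to contain them,
$\sigma'$ must have the same first $i$ letters as $\sigma$ up to order, and must
agree with $\sigma$ at $a$ specified positions among these. This has conditional
probability at most $(i-a)!\,(k-i)!/k!$. For a given $i$, the sum over the part of
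$F$ on the first arm is therefore at most
\[
\sum_{a=0}^i\binom ia\frac{(i-a)!\,(k-i)!}{k!}\,p^{-a}
=\frac{i!\,(k-i)!}{k!}\sum_{a=0}^i\frac{p^{-a}}{a!}
\le2\,\frac{(k-i)!}{k!}\,p^{-i}\le2\beta^i,
\qquad\beta=\frac{\e}{kp}.
\]
We used \eqref{kp}, by which each term of the second sum is at most half of the
next one, and then $k!/(k-i)!\ge(k/\e)^i$. The same bound holds for the second
arm. Note that $\beta\ge2$, and put
\[
\vartheta=\frac{3k}{L}\beta^2=\frac{3\e^2}{K\,k^*\mu}\le\frac{3\e^2}K .
\]

The non-empty sets $F$ that do not contain the middle edge are classified by
$n=\max(i,j)\ge1$. They contribute to \eqref{second} at most
$4\sum_{n\ge1}(2n+1)\vartheta^n$, which is less than $\epsilon/2$ if $K$ is large.

If $F$ contains the middle edge, then $S'=S$, which has probability at most
$(3k/L)^k$. For $K\ge3\e^2$, these sets contribute at most
\[
\frac1p\Big(\frac{3k}L\Big)^k\Big(\sum_{i=0}^k2\beta^i\Big)^2
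\le\frac{16}p\,\vartheta^k\le16L\,(k^*\mu)^{-Kk^*}\le16L^{1-K}.
\]
Hence $\P(Z\ge1)\ge\E(Z)^2/\E(Z^2)\ge1/(1+\epsilon)$ for $L$ large, which proves
Lemma~\ref{lemdetour}.

\section{Proof that a good map exists}\label{sec3}

In this section we prove Theorem~\ref{thm2}(a). Take the integer $K$ given by
Lemma~\ref{lemdetour} for $\epsilon=2^{-51}$, and assume that $p\ge8K/L$. Put
$R=10Kk^*$ and write $x\sim y$ when $d_p(x,y)\le R$.

We cannot have $x\sim x'$ for all nearby pairs, since some sites may be isolated.
However, every nearby pair can be repaired by a translation in most directions.

\begin{lemma}\label{lemmost}
With high probability, for all sites $x,x'$ with $d(x,x')\le2$, there are at most
$L/8$ directions $i$ such that $x+\u_i\not\sim x'+\u_i$.
\end{lemma}

Fix $x\ne x'$. Set aside the one or two directions in which they differ, and split
the others into two sets of size at most $L/2$. Let $I$ be one of these sets. For
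$i\in I$, consider the subcube of the sites that agree with $x+\u_i$ on $I$. It has
dimension at least $L/2$ and contains both $x+\u_i$ and $x'+\u_i$. By
Lemma~\ref{lemdetour}, applied once or twice, these two sites are joined inside
the subcube by an open path of length at most $R$, except with probability
$2\epsilon$.

The subcubes are disjoint for distinct $i\in I$, so these trials are independent.
The probability that at least $L/20$ of them fail is at most
$2^{L/2}(2\epsilon)^{L/20}=4^{-L}$. There are at most $(L+1)^22^L$ pairs $x,x'$,
and $L/10+2\le L/8$. A union bound proves Lemma~\ref{lemmost}.

The rest of the argument is deterministic. For a site $v$ and $1\le i,j\le L$, put
$v_{ij}=v+\u_i+\u_j$. For each $j$, the lemma applied to $v+\u_j$ and $v+\u_1$ shows
that $v_{ij}\sim v_{i1}$ for all but $L/8$ values of $i$. By averaging, there is an
index $i_0$ such that
\begin{equation}\label{row}
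v_{i_0j}\sim v_{i_01}\qquad\text{for all but at most $L/8$ values of }j.
\end{equation}
We define $f(v)=v_{i_01}$, so that $d(v,f(v))\le2$.

For each $i$, the lemma applied to $v+\u_i$ and $v+\u_{i_0}$ gives
$v_{ij}\sim v_{i_0j}$ for all but $L/8$ values of $j$. Together with \eqref{row},
this shows that
\[
d_p\big(f(v),v_{ij}\big)\le2R\qquad\text{for all but at most $L^2/4$ pairs }(i,j).
\]
Now let $v'$ be a neighbour of $v$. The lemma applied to $v+\u_i$ and $v'+\u_i$
gives $v_{ij}\sim v'_{ij}$ for all but $L^2/8$ pairs $(i,j)$. As
$\frac14+\frac18+\frac14<1$, some pair $(i,j)$ satisfies all three of
\[
d_p\big(f(v),v_{ij}\big)\le2R,\qquad
d_p(v_{ij},v'_{ij})\le R,\qquad
d_p\big(v'_{ij},f(v')\big)\le2R.
\]
Thus $f$ is $5R$-Lipschitz, and Theorem~\ref{thm2}(a) holds with $C=50K$.

\section{Proof that maps with a small Lipschitz constant collapse}\label{sec4}

We now prove Theorem~\ref{thm2}(b). We may assume that
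$\ell=4\lfloor c\,m^*\rfloor$ is positive, since otherwise the statement is empty.

Call an open cycle \emph{short} if its length is at most $\ell$. Declare two open
edges equivalent if they lie on a common short cycle, and take the transitive
closure of this relation. The equivalence classes are the \emph{blocks}. An open
edge that lies on no short cycle is a block by itself. Each block is a connected
subgraph, and a site may belong to several blocks. Put
\[
M=2L\quad\text{in the sparse case},\qquad
M=\lceil L^{0.9}\rceil\quad\text{in the dense case}.
\]
In both cases $\ell\le M$. A block is \emph{large} if it has at least $M$ edges.
Any other block has at most $M$ sites. Let $B$ be the set of the sites that belong
to some large block.

\subsection{Upper bound on the size of the blocks}

\begin{lemma}\label{lemblock}
A given edge belongs to a large block with probability at most $\e^{-M}$.
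Consequently, with high probability,
\begin{equation}\label{Bsmall}
|B|\le L^2\,2^L\,\e^{-M}.
\end{equation}
\end{lemma}

The second statement follows from the first one by Markov's inequality, because
$\E|B|\le L2^L\e^{-M}$. To prove the first one, fix an edge $g$.

\paragraph{A witness made of paths.}
Suppose that $g$ belongs to a large block. We grow a subgraph $G$ of this block,
starting from the single edge $g$. As long as $G$ is not the whole block, some
short cycle contains both an edge of $G$ and an edge outside $G$. Follow this cycle
in both directions from the latter edge, stopping on each side at the first site
of $G$. The two sites reached are distinct, because the cycle contains both ends
of an edge of $G$. We obtain an \emph{ear}: a self-avoiding path of length at most
$\ell$ between two distinct sites of $G$, whose edges and interior sites are not
in $G$. We add it to $G$, and we stop as soon as $G$ has at least $M$ edges.

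Call \emph{witness} any set $\mathcal E$ of paths of the hypercube that can be
added to $g$ as successive ears, has at least $M-1$ edges in total, and covers at
most $3M$ sites. We have shown that if $g$ belongs to a large block, then some
witness is open. Write $w(\mathcal E)$ for the product of the weights of the paths
of $\mathcal E$. These paths are edge-disjoint, so
\begin{equation}\label{union}
\P(g\text{ belongs to a large block})\le\e^{-2(M-1)}\sum_{\mathcal E}w(\mathcal E).
\end{equation}

\paragraph{Summing over the witnesses.}
We claim that
\begin{equation}\label{claim}
\sum_{\mathcal E}w(\mathcal E)\le\e^{\Sigma},\qquad
\Sigma=\max_{|U|\le3M}\ \sum_{\{x,y\}\subset U}w(x,y),
\end{equation}
where $U$ ranges over sets of sites and the last sum is over pairs of distinct
sites.

To see this, explore a witness $\mathcal E$ with a list $x_1,x_2,\ldots$ of sites,
which initially contains the two ends of $g$. At step $t$, record the set $E_t$ of
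all the ears of $\mathcal E$ that join $x_t$ to one of $x_1,\ldots,x_{t-1}$. Then
append their interior sites to the list, in some fixed order of the sites of the
hypercube, skipping any site already listed. Stop when the list is exhausted. By
induction on the order in which the ears were added, both ends of every ear are
eventually listed. So every ear is recorded exactly once, and the record
$(E_1,E_2,\ldots)$ determines $\mathcal E$.

Now run the same procedure at random. At step $t$, choose $E_t$ among all sets of
self-avoiding paths of length at most $\ell$ from $x_t$ to
$\{x_1,\ldots,x_{t-1}\}$, with probability proportional to the product of the
weights of its paths. The normalizing constant is the product of
$(1+\text{weight})$ over all these paths, so it is at most
$\exp\sum_{s<t}w(x_s,x_t)$. Along the record of a witness $\mathcal E$, the product
of the normalizing constants is at most $\e^\Sigma$. The random procedure therefore
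produces this record with probability at least $w(\mathcal E)\e^{-\Sigma}$.
Distinct witnesses give disjoint events, which proves \eqref{claim}.

\paragraph{Estimating $\Sigma$.}
By \eqref{harper}, a set of at most $3M$ sites contains at most $3M\log_2(3M)$
pairs of neighbours. Lemma~\ref{lemw} then gives
\[
\frac\Sigma M\le3Ap\log_2(3M)+9AMp^2 .
\]
In the sparse case, $A$ is a constant, $p\le L^{-1/2}$ and
$Mp^2=2\mu\le2/\ln L$. In the dense case, $A=L^{0.01}$, $p^2\le L^{-0.99}$ and
$M\le2L^{0.9}$. In both cases $\Sigma=o(M)$. With \eqref{union} and \eqref{claim},
this proves Lemma~\ref{lemblock}.

\subsection{Lower bound on the size of the fibres}

The next lemma is deterministic. For an integer $1\le\Delta\le\ell/4$, let $V$ be
the number of sites in a Hamming ball of radius $\Delta$, so that
$V\le(\e L/\Delta)^\Delta$.

\begin{lemma}\label{lemtree}
Let $f$ be a $\Delta$-Lipschitz map whose fibres have at most $\Phi$ sites. Let $Q$
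be a subcube of dimension $s\ge1$ such that, for every $v\in Q$, there is no site
of $B$ within Hamming distance $\Delta$ of $f(v)$. Then
\[
2^s\le(s+1)\,M\,V\,\Phi .
\]
\end{lemma}

For each edge $vv'$ of $Q$, choose an open path of length at most $\Delta$ between
$f(v)$ and $f(v')$, possibly of length zero. By assumption these paths avoid $B$,
so none of their edges is in a large block.

\paragraph{Lifting to a tree.}
Let $\Gamma$ be the bipartite graph whose nodes are the sites and the blocks, a
site being adjacent to the blocks that contain it. We turn any open path into a
path of $\Gamma$ by replacing each step from $y$ to $y'$ with the two steps
$y,b,y'$, where $b$ is the block of the edge $yy'$.

\emph{A closed open path of length at most $\ell$ becomes a contractible closed
path of $\Gamma$.} We prove this by induction on the length. If the path is a
cycle, or goes back and forth along one edge, then all its edges are in the same
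block $b$. Its image stays in the star formed by $b$ and its neighbours, and is
contractible. Any other closed path of positive length visits some site twice
before it ends. It is then obtained by inserting one shorter closed path into
another, and the induction hypothesis applies to both.

Through the chosen open paths, each path of $Q$ is sent to a path of $\Gamma$. The
boundary of a square of $Q$ gives a closed open path of length at most
$4\Delta\le\ell$, so its image in $\Gamma$ is contractible. The word of any closed
path of $Q$ contains each letter an even number of times. It can thus be reduced to
the empty word by exchanging two consecutive distinct letters, which moves the path
across a square, and by deleting two consecutive equal letters. Hence every closed
path of $Q$ has a contractible image.

Let $T$ be the universal covering tree of the component of $\Gamma$ that contains
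$f(Q)$. By the above, $f$ lifts to a map $\tilde f:Q\to T$, in such a way that the
path of $\Gamma$ attached to each edge $vv'$ of $Q$ lifts to a path of $T$ from
$\tilde f(v)$ to $\tilde f(v')$.

\paragraph{Cutting the tree.}
There is a node $z$ of $T$ such that each component of $T\setminus\{z\}$ contains
$\tilde f(v)$ for at most half of the sites $v\in Q$. To find it, start anywhere
and keep stepping into a component that contains more than half. This walk never
turns back, and it always moves towards the finite set $\tilde f(Q)$, so it stops.

Let $X$ be the set of the sites of $Q$ that are incident to an edge whose lifted
path visits $z$. Two neighbours in $Q\setminus X$ are sent by $\tilde f$ to the same
component of $T\setminus\{z\}$. So each connected component of $Q\setminus X$ has
some size $n\le2^{s-1}$. By \eqref{harper}, at least $n(s-\log_2n)\ge n$ edges of
$Q$ leave this component, and they all end in $X$. Summing over the components
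gives $2^s-|X|\le s|X|$, that is,
\begin{equation}\label{Xlarge}
|X|\ge\frac{2^s}{s+1}.
\end{equation}

In particular $X$ is not empty. The projection of $z$ to $\Gamma$ is therefore a
site, or a block that is not large. In either case it consists of at most $M$
sites. For $v\in X$, one of the chosen open paths starts at $f(v)$ and passes
through one of these sites, so $f(v)$ is within Hamming distance $\Delta$ of it.
Hence $|f(X)|\le MV$ and $|X|\le MV\Phi$. Comparing with \eqref{Xlarge} proves
Lemma~\ref{lemtree}.

\subsection{Choice of the subcube}

Assume that \eqref{Bsmall} holds. This event does not depend on $\Delta$ or on $f$.
Let $1\le\Delta\le c\,m^*$ be an integer, let $f$ be $\Delta$-Lipschitz, and let
$\Phi$ be the size of its largest fibre.

\paragraph{Sparse case.}
Here $M=2L$, and \eqref{Bsmall} shows that $B$ is empty. We can apply
Lemma~\ref{lemtree} to the whole hypercube, which gives $\Phi\ge2^L/(4L^2V)$. This
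is the bound \eqref{collapse}. Since $V\le(\e/c)^{cL}\le2^{L/100}$, we also get
\begin{equation}\label{sparsefibre}
\Phi\ge2^{0.98L}>\exp(L^{0.9}/4).
\end{equation}

\paragraph{Dense case.}
Here $\Delta\le\ln L$, so $V=\e^{o(M)}$. Suppose that $\Phi\le\e^{M/4}$, and put
$s=\lfloor M/2\rfloor$. The number of sites $v$ such that $f(v)$ is within Hamming
distance $\Delta$ of $B$ is at most
\[
|B|\,V\,\Phi\le2^L\e^{-3M/4+o(M)}<2^{L-s}.
\]
The hypercube splits into $2^{L-s}$ disjoint subcubes of dimension $s$, so one of
them contains no such site. Lemma~\ref{lemtree} then gives
$\Phi\ge2^{M/2}\e^{-o(M)}$. This is a contradiction, because
$\frac12\ln2>\frac14$. Hence $\Phi>\e^{M/4}\ge\exp(L^{0.9}/4)$, and the proof of
Theorem~\ref{thm2} is complete.

\section{Proof of Theorem~\ref{thm3}}\label{sec5}

\paragraph{Upper bound.}
Let $C$ be the constant of Theorem~\ref{thm2}. If $p<C/L$, then
$k^*>1/\mu>L/C^2$, and a constant map gives $D\le L\le C^2m^*$.

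If $p\ge C/L$, then $k^*\le L$ by \eqref{kbounds}, so $m^*=k^*$. The map of
Theorem~\ref{thm2}(a) has $D_+(f)\le Ck^*$. It moves each site by at most 2, so
\[
1\vee d_p\big(f(x),f(y)\big)\ge1\vee\big(d(x,y)-4\big)\ge\frac{d(x,y)}5 .
\]
Thus $D_-(f)\ge1/5$ and $D\le5Cm^*$.

\paragraph{Lower bound.}
Let $f$ be any map with values in a single open cluster. We first note that
$D_-(f)\le1$. This is clear if $f$ is not injective. If it is injective, it is a
bijection, and the preimages of the two ends of an open edge give the inequality.
Since also $D_+(f)\ge1$,
\[
\frac{D_+(f)}{D_-(f)}\ge\max\Big(D_+(f),\frac1{D_-(f)}\Big).
\]
By the triangle inequality, $D_+(f)$ is the smallest integer $\Delta\ge1$ such that
$f$ is $\Delta$-Lipschitz. If $D_+(f)>c\,m^*$, we are done. Otherwise
Theorem~\ref{thm2}(b) applies. Now $1/D_-(f)$ is at least the Hamming diameter of
any fibre, and a set of diameter $r$ lies in a ball of radius $r$.
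\begin{itemize}
\item In the sparse case, a ball of radius $L/10$ has at most
$(10\e)^{L/10}<2^{L/2}$ sites. By \eqref{sparsefibre}, some fibre has diameter at
least $L/10\ge c\,m^*$.
\item In the dense case, a ball of radius $r$ has at most $(L+1)^r$ sites. So some
fibre has diameter at least $L^{0.9}/(4\ln(L+1))\ge3\ln L\ge m^*$.
\end{itemize}
With high probability, every map therefore satisfies
$D_+(f)/D_-(f)\ge c\,m^*$. The orders of magnitude for $p=L^{-\alpha}$ follow from
\eqref{explicit}.

\end{document}
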